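# A short proof of the weak KAM theorem for the viscous Vlasov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessi proved that the Hopf-Lax operator of the viscous Vlasov equation on the torus, shifted by a unique constant, has a Lipschitz fixed point which admits minimizing Lipschitz vector fields. We derive this from a single comparison inequality, with no approximation by particles, no duality and no long-time limit. The proof also shows that the operator sends all continuous functions into one equi-Lipschitz family. Bessi's theorems on periodic solutions and on the evolution problem are recovered along the way.

## Introduction

Consider a continuum of particles on the torus $\mathbb T^p=\mathbb R^p/\mathbb Z^p$ which feel an external potential $V$, interact through a pair potential $W$, and are shaken by independent Brownian motions. Without the noise they obey the Vlasov equation, whose weak KAM theory is due to Gangbo and Tudorascu [10]. The viscous theory was built by Bessi [2] in four theorems. We reprove all four, with the same numbering; the main one is theorem 4.

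We fix $c\in\mathbb R^p$ and $\beta>0$, write $C^k$ for $C^k(\mathbb T^p)$, and assume that

1) $V\in C(\mathbb T,C^3)$, so that $V$ has period $1$ in time;

2) $W\in C^3$ is even.

Let $\mathcal M$ be the space of probability measures on $\mathbb T^p$. It is compact for the 1-Wasserstein distance
$$d_1(\mu,\nu)=\sup\Big\{\int\phi\,d(\mu-\nu):\ {\rm Lip}(\phi)\le1\Big\}.$$
For a curve of measures $\sigma=(\sigma_t)$ we set
$$P_\sigma(t,x)=V(t,x)+(W*\sigma_t)(x),\qquad \mathcal L_\sigma(t,x,y)=\tfrac12|y|^2-\langle c,y\rangle-P_\sigma(t,x).$$
The equations of the model are
$$\partial_tu+\tfrac1{2\beta}\Delta u-\tfrac12|c-\partial_xu|^2-P_\sigma=0,\qquad (HJ)_\sigma$$
$$\partial_t\rho-\tfrac1{2\beta}\Delta\rho+{\rm div}(\rho Y)=0.\qquad (FP)_Y$$

**Theorem 1.** *There are $\bar H\in\mathbb R$, $u\in C(\mathbb T,C^3)\cap C^1(\mathbb T,C^1)$ and a curve of probability densities $\rho\in C^1(\mathbb T\times\mathbb T^p)\cap C(\mathbb T,C^2)$ such that $u+\bar Ht$ solves $(HJ)_\rho$ and $\rho$ solves $(FP)_{c-\partial_xu}$. The integral*
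$$\int_{\mathbb T\times\mathbb T^p}\mathcal L_{\rho/2}(t,x,c-\partial_xu)\,\rho\,dt\,dx\tag{1}$$
*has a minimum on the set of these triples. So does the integral with $\partial_xu$ in place of $c-\partial_xu$.*

From now on $m\ge1$ is an integer and $\mathcal R_m=C([-m,0],C^3)\cap C^1([-m,0],C^1)$.

**Theorem 2.** *Let $U(\nu)=\int f\,d\nu$ with $f\in C^3$, and let $\mu\in\mathcal M$. There are $u\in\mathcal R_m$ and $\rho\in C([-m,0],\mathcal M)$ which solve $(HJ)_\rho$ and $(FP)_{c-\partial_xu}$ with $u(0,\cdot)=f$ and $\rho_{-m}=\mu$. The curve $\rho$ has a density in $C^1((-m,0]\times\mathbb T^p)\cap C((-m,0],C^2)$. The cost*
$$\int_{-m}^0\!\int\mathcal L_{\rho/2}(t,x,c-\partial_xu)\,d\rho_t\,dt+U(\rho_0)\tag{2}$$
*has a minimum $\Lambda^mU(\mu)$ on the set of these couples.*

We call *drift* a Lipschitz vector field $Y\colon[-m,0]\times\mathbb T^p\to\mathbb R^p$. Given a Brownian motion $w$, let $X^{\mu,Y}$ solve
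$$dX_t=Y(t,X_t)\,dt+\beta^{-1/2}dw_t,$$
with $X_{-m}$ of law $\mu$ and independent of $w$. Let $\rho^{\mu,Y}_t$ be its law at time $t$. With $X=X^{\mu,Y}$ and $\rho=\rho^{\mu,Y}$, the action and the Hopf-Lax operator are
$$A(\mu,Y)=E\int_{-m}^0\mathcal L_{\rho/2}(t,X_t,Y(t,X_t))\,dt,\qquad \Psi^mU(\mu)=\inf_Y\big\{A(\mu,Y)+U(\rho_0^{\mu,Y})\big\}.\tag{3}$$
Here $U\colon\mathcal M\to\mathbb R$ is bounded and $Y$ ranges over all drifts. The infimum is finite because the Lagrangian is bounded below.

**Theorem 3.** *In the setting of theorem 2, $\Lambda^mU(\mu)=\Psi^mU(\mu)$ and the infimum in (3) is attained. Every minimizing drift $Y$ equals $c-\partial_xu$, where $u$ solves $(HJ)_\rho$ for $\rho=\rho^{\mu,Y}$ and $u(0,\cdot)=f$.*

**Theorem 4.** *There is exactly one $\lambda\in\mathbb R$ for which the equation $\hat U=\Psi^1\hat U+\lambda$ has a solution in $C(\mathcal M)$. Every such solution is Lipschitz for $d_1$, and for every $\mu\in\mathcal M$ there is a drift $\bar Y$ on $[-1,0]$ with*
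$$\hat U(\mu)=A(\mu,\bar Y)+\hat U(\rho_0^{\mu,\bar Y})+\lambda.\tag{4}$$

We have written out the factor $\beta^{-1/2}$ of the noise and the term $\lambda$ of (4), which are omitted in some formulas of [2]. Theorem 4 is slightly stronger than the original, which treats one particular fixed point.

Here is the plan of the proof. Lemma 2.1 compares the costs of two processes, up to an error which is quadratic in the total variation distance between their laws. If we change only a fraction $\varepsilon$ of the mass, the error is $O(\varepsilon^2)$ and can be neglected. We use this twice.

- Letting a small fraction of the particles play their best response, we see that a minimizing sequence is close to a sequence of equi-Lipschitz drifts. This gives minimizers.
- Moving the initial mass a small fraction at a time, we see that $\Psi^mU$ is Lipschitz, with a constant independent of $U\in C(\mathcal M)$. Even the continuity of $\Psi^1U$ was left open in [2].

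Schauder's theorem, applied to $\Psi^1$ modulo constants, then gives the fixed point.

In [2], theorem 4 is reached through an $n$-particle problem and its limit, a gluing lemma for drifts, and a study of $\Psi^m0$ as $m\to\infty$. Nonlinear final conditions are treated in [3] by time discretization. The closest later work is on potential mean field games [11], for autonomous but more general Hamiltonians. There, minimizers come from weak compactness of density-momentum pairs, lower semicontinuity and Fenchel-Rockafellar duality (Briani and Cardaliaguet [6, proposition 3.1]). Masoero [12] then proves a uniform Lipschitz bound for discounted problems, by steering one solution of the Fokker-Planck equation onto another, and lets the discount vanish. Cardaliaguet and Masoero [7] also obtain a fixed point as a limit of $n$-particle ones, and go on to prove convergence of the semigroup. We need none of these constructions.

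Several of our ingredients are borrowed. The Feynman-Kac argument of lemma 1.1 condenses that of [2], which follows [1]. Linearization along convex combinations is used in [6]. Mixing with the best response is a step of the Frank-Wolfe algorithm, and (2.2) below is the usual bound on its gap; see [5] for mean field games. Our two uses of lemma 2.1 are particle-free counterparts of lemmas 2.6 and 3.3 of [2], which modify one particle at a time. Deducing a weak KAM theorem from a regularizing effect is Fathi's scheme [8].

## §1. Periodic solutions

The two lemmas of this section are used throughout. The proof of theorem 1, which follows them, is not needed for theorem 4. Constants may always depend on $p,V,W,c,\beta$.

**Lemma 1.1.** *Let $\sigma\in C([-m,0],\mathcal M)$ and $f\in C^3$.*

*1) Equation $(HJ)_\sigma$ has a unique classical solution $u$ with $u(0,\cdot)=f$. As an element of $\mathcal R_m$, it depends continuously on $(\sigma,f)$ and is bounded in terms of $m$ and $\|f\|_{C^3}$.*

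*2) There is $L$, independent of $m$, $\sigma$ and $f$, such that $\partial_xu$ is bounded by $L$ and $L$-Lipschitz on $[-m,-1]\times\mathbb T^p$.*

**Proof.** Set $q=\beta(P_\sigma+\frac12|c|^2)$. The map $\nu\mapsto W*\nu$ is continuous from the compact space $\mathcal M$ to $C^3$. Hence $q\in C([-m,0],C^3)$ depends continuously on $\sigma$, and its norm is bounded independently of $m$ and $\sigma$.

The substitution $v=e^{-\beta u}$ turns the problem into the linear one
$$\partial_tv+\tfrac1{2\beta}\Delta v+\langle c,\partial_xv\rangle+qv=0,\qquad v(0,\cdot)=e^{-\beta f}.$$
Since $q$ is continuous and uniformly Lipschitz in $x$, this has a unique classical solution [9, chapter 1]. Let $B_s=cs+\beta^{-1/2}w_s$, with $w_0=0$. The Feynman-Kac formula reads
$$v(t,x)=E\Big[e^{\int_0^rq(t+s,\,x+B_s)\,ds}\;v(t+r,x+B_r)\Big],\qquad0\le r\le|t|.$$

Take $r=|t|$. The formula bounds $v$ below by a positive constant depending on $m$ and $\|f\|_\infty$. Differentiating under the expectation, we get the bound and the continuous dependence for $v$ in $C([-m,0],C^3)$. The equation gives the same for $\partial_tv$ in $C([-m,0],C^1)$. Taking logarithms proves 1).

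Now let $t\le-1$ and take $r=1$. Let $g$ be the Gaussian density of $B_1$. The bridge $b_s=B_s-sB_1$ is independent of $B_1$, so
$$v(t,x)=\int_{\mathbb T^p}K^\sigma_t(x,y)\,v(t+1,y)\,dy,\tag{1.1}$$
where
$$K_t^\sigma(x,y)=\sum_{z\in y+\mathbb Z^p}g(z-x)\;E\,e^{\int_0^1q(t+s,\,(1-s)x+sz+b_s)\,ds}.\tag{1.2}$$
The expectation in (1.2) is at least $e^{-\|q\|_\infty}$, and its $x$-derivatives of order $0$ to $3$ are bounded uniformly in $z$. The derivatives of $g$ decay rapidly. Thus there is $C$, independent of $m,\sigma,t,y$, with
$$K_t^\sigma\ge1/C,\qquad\|K_t^\sigma(\cdot,y)\|_{C^3}\le C.\tag{1.3}$$
Since $v>0$, (1.1) and (1.3) give $|\partial_x^jv(t,x)|\le C^2v(t,x)$ for $j\le3$. This bounds the space derivatives of $u=-\beta^{-1}\log v$ of orders $1,2,3$. Differentiating $(HJ)_\sigma$ in $x$ then bounds $\partial_t\partial_xu$, and 2) follows. ∎

It is convenient to work with a class of processes which is closed under mixing and concatenation.

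**Definition.** A *control* is a $\mathbb T^p$-valued adapted process $X$ on $[-m,0]$, defined on some filtered probability space with a Brownian motion $w$, such that
$$dX_t=\alpha_t\,dt+\beta^{-1/2}dw_t$$
with $\alpha$ bounded and progressively measurable. By its *law* we mean the curve $\rho$ of the laws of the $X_t$. For a drift $Y$ we set
$$A(X)=E\int_{-m}^0\mathcal L_{\rho/2}(t,X_t,\alpha_t)\,dt,\qquad D(X,Y)=\frac12E\int_{-m}^0|\alpha_t-Y(t,X_t)|^2\,dt.$$

Thus $X^{\mu,Y}$ is a control, with action $A(\mu,Y)$ and $D(X^{\mu,Y},Y)=0$. The law of any control satisfies
$$d_1(\rho_s,\rho_t)\le\|\alpha\|_\infty|t-s|+\sqrt{p|t-s|/\beta}.\tag{1.4}$$

**Lemma 1.2.** *Let $Y$ be a drift, and let $X^k$ be controls with laws $\rho^k$. If $\rho^k_{-m}\to\mu$ and $D(X^k,Y)\to0$, then $\rho^k\to\rho^{\mu,Y}$ uniformly and $A(X^k)\to A(\mu,Y)$. In particular, $\rho^{\mu,Y}$ and $A(\mu,Y)$ are continuous in $(\mu,Y)$ when drifts carry the sup norm.*

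**Proof.** Let $Z^k$ be a copy of $X^{\mu,Y}$ driven by the Brownian motion of $X^k$. Enlarging the probability space, we can couple the initial positions optimally for $d_1$. The noise cancels in $X^k-Z^k$, so Gronwall's lemma gives, path by path,
$$\sup_t{\rm dist}(X^k_t,Z^k_t)\le e^{m\,{\rm Lip}(Y)}\Big({\rm dist}(X^k_{-m},Z^k_{-m})+\int_{-m}^0|\alpha^k_t-Y(t,X^k_t)|\,dt\Big).$$
The right side tends to $0$ in $L^2$, since the distance on the torus is bounded. Hence the laws converge, and $E\int|\alpha^k_t-Y(t,Z^k_t)|^2dt\to0$. As $Y$ is bounded and $V,W$ are Lipschitz in $x$, we get $A(X^k)-A(Z^k)\to0$.

The last assertion follows from $D(X^{\mu_k,Y_k},Y)\le\frac m2\|Y_k-Y\|_\infty^2$. ∎

To pass between processes and the equation $(FP)$, we use the following classical fact on linear equations; see [9, chapter 1] for regularity and [4, chapter 9] for uniqueness. It plays no role in theorem 4.

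**(F)** *If a drift $Y$ belongs to $C([-m,0],C^2)$, then $\rho^{\mu,Y}$ is the only weak solution of $(FP)_Y$ in $C([-m,0],\mathcal M)$ which starts at $\mu$. It has a density in $C^1((-m,0]\times\mathbb T^p)\cap C((-m,0],C^2)$.*

**Proof of theorem 1.** Let $m=1$. Given $\sigma\in C([-1,0],\mathcal M)$ and $\eta\in\mathcal M$, put
$$h=\int K^\sigma_{-1}(\cdot,y)\,d\eta(y).$$
Let $u$ solve $(HJ)_\sigma$ with $e^{-\beta u(0,\cdot)}=h$, and define
$$\Theta(\sigma,\eta)=\Big(\rho^{\sigma_0,\,c-\partial_xu},\ \frac{h\,dx}{\int h\,dx}\Big).$$
By (1.2), $K^\sigma_{-1}(\cdot,y)\in C^3$ is continuous in $(\sigma,y)$, so $h\in C^3$ is continuous in $(\sigma,\eta)$. Hence $\Theta$ is continuous by lemmas 1.1 and 1.2.

By (1.3) and point 1) of lemma 1.1, $\partial_xu$ is bounded independently of $(\sigma,\eta)$. By (1.4), there is then $M$ such that the first component of $\Theta$ always lies in
$$\mathcal C=\{\sigma:\ d_1(\sigma_s,\sigma_t)\le M|t-s|^{1/2}\text{ for all }s,t\}.$$
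The set $\mathcal C\times\mathcal M$ is convex and compact. By Schauder's theorem, the fixed points of $\Theta$ form a nonempty compact set.

At a fixed point, define $\bar H$ by $e^{\beta\bar H}=\int h\,dx$. Then $h\,dx=e^{\beta\bar H}\eta$, and (1.1) gives $e^{-\beta u(-1,\cdot)}=e^{\beta\bar H}h$. Thus $\tilde u=u-\bar Ht$ takes the same value at $t=-1$ and $t=0$. So does $\sigma=\rho^{\sigma_0,c-\partial_xu}$, and we extend both periodically. The equation shows that $\partial_t\tilde u$ matches at integer times, and (F) on $[-2,0]$ gives the regularity of $\sigma$. So $(\bar H,\tilde u,\sigma)$ is a triple as in the theorem.

Conversely, given such a triple $(\bar H,\tilde u,\rho)$, let $\eta\in\mathcal M$ be proportional to $e^{-\beta\tilde u(0,x)}dx$. By (1.1) and (F), $(\rho,\eta)$ is a fixed point of $\Theta$, and it returns the triple up to an additive constant in $\tilde u$. Both versions of (1) are continuous functions of $(\sigma,\eta)$, so they attain their minimum on the compact set of fixed points. ∎

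## §2. Minimizers

**Definitions.** We write $\|\cdot\|$ for the total variation norm. A *polynomial* on $\mathcal M$ is a function
$$U(\nu)=\Phi\Big(\int\phi_1\,d\nu,\dots,\int\phi_n\,d\nu\Big),$$
with $\Phi$ a real polynomial and $\phi_i\in C^3$. Its derivative at $\nu$ is
$$f_\nu=\sum_i\partial_i\Phi\Big(\int\phi_1\,d\nu,\dots,\int\phi_n\,d\nu\Big)\phi_i,$$
which is bounded in $C^3$ uniformly in $\nu$.

In this section we fix $m$ and a polynomial $U$. The *cost* of a control $X$ with law $\rho$ is $J(X)=A(X)+U(\rho_0)$. For a curve $\sigma$, let $u^\sigma$ solve $(HJ)_\sigma$ with final value $f_{\sigma_0}$. We call $Y^\sigma=c-\partial_xu^\sigma$ the *best response* to $\sigma$. By point 1) of lemma 1.1, the drifts $Y^\sigma$ are equibounded and equi-Lipschitz.

**Lemma 2.1.** *There is $\kappa$, depending on $m$ and $U$, such that any two controls $X$ and $X'$, with laws $\sigma$ and $\rho$ respectively, satisfy*
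$$J(X')-J(X)\le\int u^\sigma(-m,\cdot)\,d(\rho_{-m}-\sigma_{-m})+D(X',Y^\sigma)-D(X,Y^\sigma)+\kappa\sup_t\|\rho_t-\sigma_t\|^2.\tag{2.1}$$

**Proof.** Consider the cost linearized at $\sigma$,
$$J_\sigma(X')=E\Big[\int_{-m}^0\mathcal L_\sigma(t,X'_t,\alpha'_t)\,dt+f_{\sigma_0}(X'_0)\Big].$$
By $(HJ)_\sigma$, for every $a\in\mathbb R^p$ we have
$$\partial_tu^\sigma+\tfrac1{2\beta}\Delta u^\sigma+\langle a,\partial_xu^\sigma\rangle+\mathcal L_\sigma(t,x,a)=\tfrac12|a-Y^\sigma|^2.$$
Therefore Itô's formula for $u^\sigma(t,X'_t)$ gives
$$J_\sigma(X')=\int u^\sigma(-m,\cdot)\,d\rho_{-m}+D(X',Y^\sigma),$$
and likewise for $X$. So the first three terms on the right of (2.1) add up to $J_\sigma(X')-J_\sigma(X)$.

Since $W$ is even, the remainder $[J(X')-J(X)]-[J_\sigma(X')-J_\sigma(X)]$ equals
$$-\frac12\int_{-m}^0\!\int W*(\rho_t-\sigma_t)\,d(\rho_t-\sigma_t)\,dt+\Big[U(\rho_0)-U(\sigma_0)-\int f_{\sigma_0}\,d(\rho_0-\sigma_0)\Big].$$
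The first term is at most $\frac m2\|W\|_\infty\sup_t\|\rho_t-\sigma_t\|^2$. By Taylor's formula for $\Phi$, the second is at most a constant times $\|\rho_0-\sigma_0\|^2$. ∎

**Proposition 2.2.** *Let $I$ be the infimum of $J$ over all controls with initial law $\mu$.*

*1) There is a drift $Y$ with $J(X^{\mu,Y})=I$. In particular, $I=\Psi^mU(\mu)$.*

*2) Every such drift is the best response to its own law $\rho^{\mu,Y}$.*

**Proof.** Let $X$ be a control with law $\sigma$ and $\sigma_{-m}=\mu$. Let $Z$ follow the drift $Y^\sigma$, with the same initial position and noise as $X$. At time $-m$, toss an independent coin which shows heads with probability $\varepsilon\in(0,1)$. Set $X'=Z$ on heads and $X'=X$ on tails.

Then $X'$ is a control with initial law $\mu$. Its law $\rho=(1-\varepsilon)\sigma+\varepsilon\rho^{\mu,Y^\sigma}$ satisfies $\|\rho_t-\sigma_t\|\le2\varepsilon$, and $D(X',Y^\sigma)=(1-\varepsilon)D(X,Y^\sigma)$. Since $J(X')\ge I$, (2.1) yields
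$$D(X,Y^\sigma)\le\frac{J(X)-I}{\varepsilon}+4\kappa\varepsilon.\tag{2.2}$$

Let $X^k$ be a minimizing sequence, with laws $\sigma^k$. As $\varepsilon$ is arbitrary, (2.2) gives $D(X^k,Y^{\sigma^k})\to0$. By Ascoli-Arzelà, along a subsequence $Y^{\sigma^k}$ converges uniformly to a drift $Y$. Then
$$D(X^k,Y)\le2D(X^k,Y^{\sigma^k})+m\|Y^{\sigma^k}-Y\|_\infty^2\to0,$$
and lemma 1.2 gives $J(X^{\mu,Y})=\lim J(X^k)=I$. This proves 1).

If $Y$ is any minimizing drift and $\sigma=\rho^{\mu,Y}$, then (2.2) gives
$$\int_{-m}^0\!\int|Y-Y^\sigma|^2\,d\sigma_t\,dt=0.$$
Since $Y$ is bounded, Girsanov's theorem shows that $\sigma_t$ is equivalent to Lebesgue measure for $t>-m$. Both fields are continuous, so $Y=Y^\sigma$. ∎

**Proof of theorems 2 and 3.** Here $U$ is a polynomial with $f_\nu=f$ for all $\nu$. By proposition 2.2, the infimum in (3) is attained, and every minimizing drift $Y$ equals $c-\partial_xu^\rho$ with $\rho=\rho^{\mu,Y}$. By lemma 1.1 and (F), $(u^\rho,\rho)$ is a couple as in theorem 2, and its cost (2) is $\Psi^mU(\mu)$.

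For any other couple $(u,\rho)$ as in theorem 2, $Y=c-\partial_xu$ is a drift and $\rho=\rho^{\mu,Y}$ by (F). Its cost (2) is therefore $J(X^{\mu,Y})\ge\Psi^mU(\mu)$. ∎

## §3. The weak KAM theorem

It is immediate from (3) that, for bounded $U_1$ and $U_2$,
$$\Psi^mU_1-\Psi^mU_2\le\sup(U_1-U_2).\tag{3.1}$$
In particular, $\Psi^m$ is non-expansive for the sup norm. The polynomials form an algebra which contains the constants and separates points, so they are dense in $C(\mathcal M)$ by Stone-Weierstrass. Below, $L$ is the constant of lemma 1.1.

**Proposition 3.1.** *For every $U\in C(\mathcal M)$ and $m\ge1$, the function $G=\Psi^mU$ is $L$-Lipschitz for $d_1$.*

**Proof.** By density and (3.1), we may suppose that $U$ is a polynomial. Let $\nu,\nu'\in\mathcal M$. Let $Y$ be a minimizing drift for $\nu$ and let $\sigma=\rho^{\nu,Y}$, so that $Y=Y^\sigma$ by proposition 2.2.

We apply (2.1) to $X=X^{\nu,Y}$ and $X'=X^{\nu',Y}$. Both terms in $D$ vanish. The two laws at time $t$ are the images of $\nu$ and $\nu'$ under the same Markov kernel, so their total variation distance is at most $\|\nu'-\nu\|$. Finally, $u^\sigma(-m,\cdot)$ is $L$-Lipschitz by lemma 1.1. Hence
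$$G(\nu')-G(\nu)\le J(X')-J(X)\le L\,d_1(\nu,\nu')+\kappa\|\nu'-\nu\|^2.\tag{3.2}$$

Given $\mu,\mu'\in\mathcal M$, set $\mu_j=\mu+\frac jN(\mu'-\mu)$ for $0\le j\le N$. Then $d_1(\mu_j,\mu_{j+1})=d_1(\mu,\mu')/N$ and $\|\mu_{j+1}-\mu_j\|\le2/N$. Adding (3.2) over the $N$ steps, we get
$$G(\mu')-G(\mu)\le L\,d_1(\mu,\mu')+\frac{4\kappa}N.$$
Let $N\to\infty$ and exchange $\mu$ with $\mu'$. ∎

**Lemma 3.2.** *If $U\in C(\mathcal M)$ and $G=\Psi^1U$, then the infimum which defines $\Psi^1G(\mu)$ is attained for every $\mu$.*

**Proof.** Let $\mathcal Y$ be the set of $L$-Lipschitz drifts on $[-1,0]$ with $|Y-c|\le L$; it is compact for the sup norm. Define $\Psi_{\mathcal Y}$ like $\Psi^1$, but with $Y$ restricted to $\mathcal Y$. As $G$ is continuous by proposition 3.1, lemma 1.2 shows that the infimum in $\Psi_{\mathcal Y}G(\mu)$ is attained. Since $\Psi^1G\le\Psi_{\mathcal Y}G$, it suffices to prove that
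$$\Psi_{\mathcal Y}\Psi^1U(\mu)\le\Psi^2U(\mu)\le\Psi^1\Psi^1U(\mu).\tag{3.3}$$
All these operators are non-expansive, so we may again suppose that $U$ is a polynomial. By the periodicity of $V$, we may identify the time intervals $[-2,-1]$ and $[-1,0]$.

Take a minimizing drift for $\Psi^2U(\mu)$, with law $\rho$. It is a best response, so its restriction to $[-2,-1]$ lies in $\mathcal Y$ by point 2) of lemma 1.1. Its cost from time $-1$ on is at least $\Psi^1U(\rho_{-1})$. This is the first inequality of (3.3).

Now start from $\mu$, follow any drift $Y_1$ on $[-2,-1]$, and then any drift $Y_2$ on $[-1,0]$. The result is a control, so its cost is at least $\Psi^2U(\mu)$ by point 1) of proposition 2.2. Taking the infimum over $Y_2$ and then over $Y_1$ gives the second inequality. ∎

**Proof of theorem 4.** Fix $\mu_*\in\mathcal M$. The $L$-Lipschitz functions which vanish at $\mu_*$ form a convex compact subset of $C(\mathcal M)$. By proposition 3.1 and (3.1), the map
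$$U\mapsto\Psi^1U-\Psi^1U(\mu_*)$$
sends this set continuously into itself. Schauder's theorem provides a fixed point $\hat U$. Thus $\hat U=\Psi^1\hat U+\lambda$ with $\lambda=-\Psi^1\hat U(\mu_*)$.

Any continuous solution of this equation can be written as $\hat U=\Psi^1(\hat U+\lambda)$. It is therefore $L$-Lipschitz by proposition 3.1, and lemma 3.2 supplies the drift $\bar Y$ of (4).

Finally, suppose that $\hat U_i=\Psi^1\hat U_i+\lambda_i$ with $\hat U_i\in C(\mathcal M)$, for $i=1,2$. By (3.1),
$$\max(\hat U_1-\hat U_2)\le\max(\hat U_1-\hat U_2)+\lambda_1-\lambda_2.$$
So $\lambda_2\le\lambda_1$, and by symmetry $\lambda_1=\lambda_2$. ∎

## Bibliography

[1] N. Anantharaman, On the zero-temperature or vanishing viscosity limit for certain Markov processes arising from Lagrangian dynamics, J. Eur. Math. Soc., **6**, 207-276, 2004.

[2] U. Bessi, Viscous Aubry-Mather theory and the Vlasov equation, Discrete Contin. Dyn. Syst., **34**, 379-420, 2014; posted on arXiv in December 2016.

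[3] U. Bessi, A time-step approximation scheme for a viscous version of the Vlasov equation, Adv. Math., **266**, 17-83, 2014.

[4] V. I. Bogachev, N. V. Krylov, M. Röckner, S. V. Shaposhnikov, Fokker-Planck-Kolmogorov equations, A. M. S., Providence, R. I., 2015.

[5] J. F. Bonnans, P. Lavigne, L. Pfeiffer, Generalized conditional gradient and learning in potential mean field games, arXiv:2109.05785, 2021.

[6] A. Briani, P. Cardaliaguet, Stable solutions in potential mean field game systems, NoDEA, **25**, 2018; arXiv:1612.01877.

[7] P. Cardaliaguet, M. Masoero, Weak KAM theory for potential MFG, J. Math. Pures Appl., **139**, 2020; arXiv:1904.13287.

[8] A. Fathi, Théorème KAM faible et théorie de Mather sur les systèmes lagrangiens, C. R. Acad. Sci. Paris Sér. I Math., **324**, 1043-1046, 1997.

[9] A. Friedman, Partial differential equations of parabolic type, Prentice-Hall, Englewood Cliffs, N. J., 1964.

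[10] W. Gangbo, A. Tudorascu, Lagrangian dynamics on an infinite-dimensional torus; a weak KAM theorem, Adv. Math., **224**, 260-292, 2010.

[11] J.-M. Lasry, P.-L. Lions, Mean field games, Jpn. J. Math., **2**, 229-260, 2007.

[12] M. Masoero, On the long time convergence of potential MFG, NoDEA, **26**, 2019; arXiv:1807.10710.
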